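\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\usepackage[a4paper,lmargin=3cm,rmargin=3cm,tmargin=4cm,bmargin=4cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[Midpoints and $L$-embeddability]{On midpoints and the $L$-embeddability of Lipschitz-free spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

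\begin{abstract}
A Banach space $Z$ is \emph{$L$-embedded} when $Z^{**}$ is the $\ell_1$-sum of $Z$ and another subspace. Braga, Gartland, Lancien, Motakis, Perneck\'a and Schlumprecht proved that the Lipschitz-free space $\F(X)$ over a Banach space $X$ of dimension at least $2$ is never $L$-embedded. We give an elementary one-page proof, by exhibiting a metric midpoint of $0$ and $\delta(x)$ in $\F(X)^{**}\setminus\F(X)$. The argument extends to every metric space containing a bi-Lipschitz copy of the square, with no restriction on the distortion.
\end{abstract}

\maketitle

\noindent\textbf{AI usage statement.} This note, including its proofs, was produced by an AI system.

\tableofcontents

\section{Introduction}

The position of a Lipschitz-free space in its bidual is tied to the Lipschitz classification of Banach spaces. For instance, a bounded projection from $\F(\ell_1)^{**}$ onto $\F(\ell_1)$ would have shown that the Lipschitz structure of $\ell_1$ determines its linear structure. C\'uth, Kalenda and Kaplick\'y \cite{CKK} constructed a bounded projection from $\F(X)^{**}$ onto $\F(X)$ for every finite-dimensional $X$. A recent preprint of C\'uth and Kalenda \cite{CK} settles the separable case. A projection exists exactly when $X$ is isomorphic to a Hilbert space, and a contractive one exists exactly when $\dim(X)\leq 2$ or $X$ is isometric to a Hilbert space.

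This note concerns the more restrictive class of $L$-projections. Using octahedral norms, Proch\'azka and Rueda Zoca showed that $\F(\ell_p)$ is not $L$-embedded for $1<p<\infty$ (see \cite[Corollary 4.6]{PRZ}). Braga, Gartland, Lancien, Motakis, Perneck\'a and Schlumprecht then reached the same conclusion for all Banach spaces of dimension at least $2$ (see \cite[Theorem A]{BGLMPS}). As $L$-projections are contractive, \cite{CK} recovers part of this theorem, but not the case of planes or of Hilbert spaces. To our knowledge, the proof in \cite{BGLMPS} is the only earlier proof of the full statement. Our purpose is to derive it directly from the definitions, which we recall first.

\subsection{$L$-embeddability}
All Banach spaces are real. A Banach space $Z$ is \emph{$L$-embedded} (in its bidual) if some linear projection $P$ from $Z^{**}$ onto $Z$ satisfies
\begin{equation}\label{eq:L}
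\|\varphi\|=\|P\varphi\|+\|\varphi-P\varphi\|\ \text{ for all }\ \varphi\in Z^{**}.
\end{equation}
Such a $P$ is called an \emph{$L$-projection}. The model examples are the $L_1$-spaces; see \cite[Chapter IV]{HWW} for the general theory.

\subsection{Lipschitz-free spaces}
Let $(M,d)$ be a metric space with a base point $0$. We write $\Lip_0(M)$ for the space of Lipschitz functions $f\colon M\to\R$ with $f(0)=0$, normed by the Lipschitz constant. Each $p\in M$ defines a functional $\delta(p)$ by $\langle f,\delta(p)\rangle\coloneqq f(p)$, and the \emph{Lipschitz-free space} $\F(M)$ is the closed linear span of these functionals in $\Lip_0(M)^*$. We have $\delta(0)=0$ and $\|\delta(p)-\delta(q)\|=d(p,q)$. The dual of $\F(M)$ is $\Lip_0(M)$, and the inclusion $\F(M)\subseteq\Lip_0(M)^*$ is the canonical embedding of $\F(M)$ into its bidual (see \cite[Chapter 3]{Weaver}). No other facts about free spaces are assumed.

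\subsection{Main results}
The theorem that we reprove is \cite[Theorem A]{BGLMPS}.

\begin{thmA}[Proved as Theorem \ref{thm:main} in \S\ref{sec:main}]
If $X$ is a Banach space of dimension at least $2$, then there is no $L$-projection from $\F(X)^{**}$ onto $\F(X)$.
\end{thmA}

The original proof first shows that $L$-projections do not enlarge compact supports (see \cite[Theorems 3.1 and 4.6]{BGLMPS}). That step uses De Leeuw representing measures, the Stone--\v{C}ech and uniform compactifications, and a careful modification of norming sequences. It is then combined with a lifting in the manner of Godefroy and Kalton \cite{GK} and with a rigidity argument in the plane.

The proof below uses none of these tools, and it never locates the image of a functional under the projection. In an $L$-embedded space, a metric midpoint of two elements, even if taken in the bidual, belongs to the space. So it suffices to find one midpoint of $0$ and $\delta(x)$ outside $\F(X)$. We approach the segment from $0$ to $x$ by disjoint parallel segments, cut the $n$-th one into $2^n$ equal pieces, and keep every other piece. The weak$^*$ limit of these dashed segments along an ultrafilter is a midpoint. It is not in $\F(X)$ because it takes the value $1/2$ on every truncation of a single distance function.

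Both ingredients have precedents. The observation on midpoints is the two-point case of the computation by which Bader, Gelander and Monod \cite[\S2]{BGM} show that Chebyshev centres in $L$-embedded spaces are weakly compact. Uniformly small Lipschitz functions that oscillate along parallel fibres are used by Kania and K\k{a}kol \cite[\S3]{KK} for a different purpose, namely to disprove Kwapie\'n's property (K) for $\F(\R^2)$ and related spaces.

It is also shown in \cite[Theorem 6.3]{BGLMPS} that $\F(M)$ is not $L$-embedded if $M$ contains the unit ball of a normed plane with distortion below a universal constant $C_0\in(1,\sqrt2)$. Running our argument along curves removes the restriction on the distortion.

\begin{thmB}[Proved as Theorem \ref{thm:curves} and Corollary \ref{cor:square} in \S\ref{sec:curves}]
Suppose that a separable subset of a metric space $M$ contains uncountably many pairwise disjoint nonconstant rectifiable curves. Then $\F(M)$ is not $L$-embedded. In particular, this holds if $M$ contains a bi-Lipschitz copy of $[0,1]^2$.
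\end{thmB}

The proof of Theorem A does not depend on \S\ref{sec:curves}. The results of \cite{BGLMPS} on supports and on passing $L$-embeddability to subsets are neither used nor reproved here.

\section{Preliminaries}

We need one observation about $L$-embedded spaces (cf.\ \cite[\S2]{BGM}) and one about free spaces.

\begin{lemma}\label{lem:L}
If $Z$ is $L$-embedded, $m\in Z$ and $\varphi\in Z^{**}$, then
\[\|\varphi\|+\|m-\varphi\|\geq\|m\|+2\dist(\varphi,Z).\]
\end{lemma}

\begin{proof}
Apply \eqref{eq:L} to $\varphi$ and to $m-\varphi$. Since $Pm=m$, we get
\[\|\varphi\|+\|m-\varphi\|=\|P\varphi\|+\|m-P\varphi\|+2\|\varphi-P\varphi\|\geq\|m\|+2\dist(\varphi,Z).\qedhere\]
\end{proof}

\begin{lemma}\label{lem:null}
If a bounded sequence $(f_k)_k$ in $\Lip_0(M)$ tends to $0$ pointwise, then $\langle f_k,m\rangle\to0$ for every $m\in\F(M)$.
\end{lemma}

\begin{proof}
This is clear when $m$ is a finite linear combination of point evaluations, and such combinations are dense in $\F(M)$.
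\end{proof}

Throughout, $\cU$ is a fixed nonprincipal ultrafilter on $\N=\{1,2,\ldots\}$. By the Banach--Alaoglu theorem, every bounded sequence in $\F(M)$ has a weak$^*$ limit along $\cU$ in $\F(M)^{**}$.

\section{\texorpdfstring{A midpoint lies outside $\F(X)$ if $\dim(X)\geq2$}{A midpoint lies outside F(X) if dim(X) is at least 2}}\label{sec:main}

In this section we construct the midpoint and deduce Theorem A.

\begin{proposition}\label{prop:midpoint}
Let $x$ be a unit vector in a Banach space $X$ of dimension at least $2$. Then there is $\varphi\in\F(X)^{**}\setminus\F(X)$ with $\|\varphi\|\leq1/2$ and $\|\delta(x)-\varphi\|\leq1/2$.
\end{proposition}

\begin{proof}
Rescaling any vector outside $\R x$, we obtain $y\in X$ with $\dist(y,\R x)=2$. Put
\[p_{n,j}\coloneqq2^{-n}(y+jx)\ \text{ for }\ n\in\N\ \text{ and }\ j=0,1,\ldots,2^n.\]
Then
\begin{equation}\label{eq:sep}
\|p_{n,j}-p_{k,i}\|\geq2^{-n}\ \text{ whenever }\ (k,i)\neq(n,j).
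\end{equation}
Indeed, this distance equals $2^{-n}|j-i|$ if $k=n$, and it is at least $2\,|2^{-n}-2^{-k}|\geq2^{-n}$ if $k\neq n$. With $j$ ranging over $1,\ldots,2^n$, define
\begin{equation}\label{eq:uv}
u_n\coloneqq\sum_{j\text{ odd}}\big(\delta(p_{n,j})-\delta(p_{n,j-1})\big)
\ \text{ and }\
v_n\coloneqq\sum_{j\text{ even}}\big(\delta(p_{n,j})-\delta(p_{n,j-1})\big).
\end{equation}
Each sum has $2^{n-1}$ terms of norm $2^{-n}$, so $\|u_n\|,\|v_n\|\leq1/2$. Moreover, by telescoping,
\[u_n+v_n=\delta(x+2^{-n}y)-\delta(2^{-n}y)\longrightarrow\delta(x)\ \text{ in norm}.\]
Let $\varphi\coloneqq w^*\text{-}\lim_{n,\cU}u_n$. Then $\delta(x)-\varphi=w^*\text{-}\lim_{n,\cU}v_n$, so both $\varphi$ and $\delta(x)-\varphi$ have norm at most $1/2$.

To see that $\varphi\notin\F(X)$, let $E$ be the set of all the points $p_{n,j}$ with $n\in\N$ and $j$ even. For $k\in\N$, put
\[f_k(z)\coloneqq\min\{\dist(z,E),2^{-k}\}\ \text{ for all }\ z\in X.\]
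These functions are $1$-Lipschitz and tend to $0$ uniformly. They vanish at $0$ because $p_{n,0}\to0$. If $n\geq k$ and $j$ is odd, then $f_k(p_{n,j-1})=0$ and, by \eqref{eq:sep}, $f_k(p_{n,j})=2^{-n}$. Hence $\langle f_k,u_n\rangle=2^{n-1}2^{-n}=1/2$ for all $n\geq k$, and so
\[\langle f_k,\varphi\rangle=1/2\ \text{ for all }\ k\in\N.\]
By Lemma \ref{lem:null}, $\varphi\notin\F(X)$.
\end{proof}

\begin{theorem}\label{thm:main}
If $X$ is a Banach space of dimension at least $2$, then there is no $L$-projection from $\F(X)^{**}$ onto $\F(X)$.
\end{theorem}

\begin{proof}
Suppose there is one, and take $x$ and $\varphi$ as in Proposition \ref{prop:midpoint}. Since $\F(X)$ is closed in its bidual, Lemma \ref{lem:L} gives the contradiction
\[1\geq\|\varphi\|+\|\delta(x)-\varphi\|\geq1+2\dist(\varphi,\F(X))>1.\qedhere\]
\end{proof}

\begin{remark}
The proof applies without change to any subset of $X$ containing $0$, $x$ and the points $p_{n,j}$. One such subset is $K\coloneqq[0,1]x\cup\{p_{n,j}\}_{n,j}$, which is compact and has one-dimensional Hausdorff measure $\mathcal H^1(K)=1$. Thus $\F(K)$ is not $L$-embedded. By the main theorem of \cite{BGLMPS2}, the free space over a proper geodesic space of locally finite $\mathcal H^1$-measure is $L$-embedded. The set $K$ shows that the word ``geodesic'' cannot be deleted there.
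\end{remark}

\section{\texorpdfstring{Disjoint rectifiable curves rule out $L$-embeddability}{Disjoint rectifiable curves rule out L-embeddability}}\label{sec:curves}

Since Lemma \ref{lem:L} is quantitative, the parallel segments of \S\ref{sec:main} can be replaced by curves that are only roughly geodesic. A \emph{curve} is a continuous map $\gamma\colon[0,1]\to M$, and it is \emph{rectifiable} if its length $\ell(\gamma)$ is finite. Curves are called \emph{disjoint} if their images are.

\begin{lemma}\label{lem:curves}
Let $\mathcal C$ be an uncountable family of pairwise disjoint nonconstant rectifiable curves in a separable metric space $S$. Then there are distinct $a,b\in S$ and rectifiable curves $(\gamma_n)_n$ in $S$, with images $(\Gamma_n)_n$, such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{it:ends} $\gamma_n(0)\to a$ and $\gamma_n(1)\to b$,
\item\label{it:length} $\limsup_n\ell(\gamma_n)\leq\frac32d(a,b)$, and
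\item\label{it:apart} $r_n\coloneqq\dist\big(\Gamma_n,\bigcup_{k\neq n}\Gamma_k\big)>0$ for all $n\in\N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $\gamma\in\mathcal C$ has $0<\ell(\gamma)<\infty$, so some partition $(t_i)_i$ of $[0,1]$ satisfies
\[\sum_i\ell\big(\gamma|_{[t_{i-1},t_i]}\big)=\ell(\gamma)<\frac32\sum_id\big(\gamma(t_{i-1}),\gamma(t_i)\big).\]
Replacing $\gamma$ by a suitable one of these pieces, reparametrized on $[0,1]$, we may assume that
\begin{equation}\label{eq:short}
\ell(\gamma)<\tfrac32\,d(\gamma(0),\gamma(1))\ \text{ for all }\ \gamma\in\mathcal C.
\end{equation}
The space $C([0,1],S)$ is separable in the uniform metric, so its uncountable subset $\mathcal C$ is not discrete. Pick $\gamma\in\mathcal C$ and distinct $\gamma_n\in\mathcal C\setminus\{\gamma\}$ converging uniformly to $\gamma$. Put $a\coloneqq\gamma(0)$ and $b\coloneqq\gamma(1)$. Then \ref{it:ends} holds, and \eqref{eq:short} gives both $a\neq b$ and \ref{it:length}. By uniform convergence, the set $\gamma([0,1])\cup\bigcup_{k\neq n}\Gamma_k$ is compact. It is disjoint from the compact set $\Gamma_n$, which gives \ref{it:apart}.
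\end{proof}

\begin{theorem}\label{thm:curves}
Suppose that a separable subset of a metric space $M$ contains uncountably many pairwise disjoint nonconstant rectifiable curves. Then $\F(M)$ is not $L$-embedded.
\end{theorem}

\begin{proof}
Take $a$, $b$, $(\gamma_n)_n$ and $(r_n)_n$ from Lemma \ref{lem:curves}. Put $D\coloneqq d(a,b)$ and $h\coloneqq d(a,\cdot)$. The numbers $D_n\coloneqq h(\gamma_n(1))-h(\gamma_n(0))$ tend to $D$, so after discarding finitely many curves we may assume that they are positive. Choose even integers $N_n\geq2$ so large that
\[s_n\coloneqq D_n/N_n\leq\min\{r_n,2^{-n}\}.\]
The intermediate value theorem gives $0=t_{n,0}<t_{n,1}<\cdots<t_{n,N_n}=1$ such that the points $p_{n,j}\coloneqq\gamma_n(t_{n,j})$ satisfy $h(p_{n,j})=h(p_{n,0})+js_n$. As $h$ is $1$-Lipschitz and $s_n\leq r_n$, we have
\begin{equation}\label{eq:sep2}
d(p_{n,j},p_{k,i})\geq s_n\ \text{ whenever }\ (k,i)\neq(n,j).
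\end{equation}
Define $u_n$ and $v_n$ by \eqref{eq:uv}, with $j$ now ranging over $1,\ldots,N_n$. Then $\|u_n\|+\|v_n\|\leq\ell(\gamma_n)$, and $u_n+v_n$ converges in norm to $m\coloneqq\delta(b)-\delta(a)$. Therefore $\varphi\coloneqq w^*\text{-}\lim_{n,\cU}u_n$ satisfies
\begin{equation}\label{eq:upper}
\|\varphi\|+\|m-\varphi\|\leq\lim_{n,\cU}\big(\|u_n\|+\|v_n\|\big)\leq\tfrac32D.
\end{equation}

Let $E$ again be the set of all the points $p_{n,j}$ with $j$ even. Put
\[g_k\coloneqq\min\{\dist(\cdot,E),2^{-k}\}\ \text{ and }\ f_k\coloneqq g_k-g_k(0).\]
The functions $f_k$ lie in the unit ball of $\Lip_0(M)$ and tend to $0$ uniformly. If $n\geq k$ and $j$ is odd, then $g_k(p_{n,j-1})=0$ and, by \eqref{eq:sep2}, $g_k(p_{n,j})\geq s_n$. Hence $\langle f_k,u_n\rangle\geq N_ns_n/2=D_n/2$ for $n\geq k$, and so $\langle f_k,\varphi\rangle\geq D/2$ for all $k$. By Lemma \ref{lem:null},
\[\|\varphi-w\|\geq\limsup_k\,\langle f_k,\varphi-w\rangle\geq D/2\ \text{ for all }\ w\in\F(M).\]
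If $\F(M)$ were $L$-embedded, Lemma \ref{lem:L} would give $\|\varphi\|+\|m-\varphi\|\geq\|m\|+D=2D$, contrary to \eqref{eq:upper}.
\end{proof}

\begin{corollary}\label{cor:square}
If a metric space $M$ admits an injective Lipschitz map $\iota\colon[0,1]^2\to M$, then $\F(M)$ is not $L$-embedded.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:curves} to the curves $t\mapsto\iota(t,s)$, $s\in[0,1]$, which lie in the compact set $\iota([0,1]^2)$.
\end{proof}

Such a map exists whenever $M$ contains a bi-Lipschitz copy of the unit ball of a normed space of dimension at least $2$. It also exists when $M$ is a reversible Finsler manifold of dimension at least $2$, as one sees by taking a small square in a chart. So Corollary \ref{cor:square} contains \cite[Theorem 6.3 and Corollary 6.4]{BGLMPS}.

\end{document}
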